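\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\kb}[2]{\lvert#1\rangle\langle#2\rvert}

\title{Homotopies of twists and $\K$-theory: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L80, 46L55, 19K35}
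\keywords{Twisted groupoid $\mathrm C^*$-algebra, K-theory, Baum--Connes conjecture}

\begin{document}

\begin{abstract}
B\"onicke proved that homotopic twists on an ample groupoid give reduced
$\mathrm C^*$-algebras with the same $\K$-theory, provided that the groupoid
satisfies the Baum--Connes conjecture with coefficients. We give a short proof
in which the Going-Down principle is replaced by one explicit formula for
Kasparov cycles. The argument applies to all second countable locally compact
Hausdorff groupoids with a Haar system.
\end{abstract}

\maketitle

\section{Introduction}

Twisted groupoid $\mathrm C^*$-algebras include the noncommutative tori and all
separable $\mathrm C^*$-algebras with a Cartan subalgebra \cite{Renault}. To
compute their $\K$-theory, one often deforms the twist into a more convenient
one. The algebra can change drastically along the way, as the rotation algebras
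show, but the following theorem ensures that its $\K$-theory stays the same.

\begin{thmx}[see Theorem \ref{Thm:Main}]\label{Thm:Intro}
Suppose that the second countable \'etale Hausdorff groupoid $G$ satisfies the
Baum--Connes conjecture with coefficients. Then for every twist $\Sigma$ over
$G\times[0,1]$ and every $t\in[0,1]$, evaluation at $t$ induces an isomorphism
\[
(q_t)_*:\K_*(C_r^*(G\times[0,1];\Sigma))\longrightarrow \K_*(C_r^*(G;\Sigma_t)).
\]
\end{thmx}

For ample groupoids this is the main theorem of B\"onicke \cite{B}. It was
preceded by work of Echterhoff, L\"uck, Phillips and Walters on groups
\cite{ELPW} and of Gillaspy on transformation groups, higher-rank graphs and
group bundles \cite{G1,G2,G3}. The \'etale case is due to B\"onicke and Proietti
\cite[Theorem~4.6]{BP}. The purpose of this article is to simplify the proof.

The proofs in \cite{B,BP} first pass to crossed products by stabilisation. They
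then invoke the Going-Down principle, which originates in \cite{CEO}, to reduce
to compact or proper subgroupoids, and finally treat these subgroupoids
separately. The Going-Down principle is a substantial theorem. It rests on an
adjunction between induction and restriction in equivariant $\KK$-theory,
combined either with an induction over groupoid simplicial complexes
\cite{BGD,Mao} or with localisation of triangulated categories \cite{BP}.

We keep the first step and remove the other two. A homotopy of twists differs
from a constant homotopy by $e^{ic}$, where $c$ is a \emph{real} $2$-cocycle. On
a proper $G$-space $Z$, averaging writes $c$ as the coboundary of a function
$b$. Now take a Kasparov cycle over $Z$ for the constant homotopy. Keep its
module, its representation $\pi$ and its operator, and replace its $G$-action
$V$ by
\[
V'_g\xi=\pi(e^{ib(g)})\,(V_g\xi)\,w_g^*,
\]
where $w_g$ is a multiplication operator given by $e^{ic}$. The result is a
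cycle for the given homotopy, and the operation is reversible. So the two
homotopies have \emph{the same cycles}, and the theorem follows. No subgroupoids,
exact sequences or imprimitivity bimodules enter. Since the local structure of
$G$ plays no role, we also obtain the theorem for groupoids with a Haar system
(Theorem \ref{Thm:Haar}), a case we have not found in the literature.

Several ingredients are borrowed. The stabilisation is that of Packer and Raeburn
\cite{PR}, in the groupoid form of van Erp and Williams \cite{EW} that is used
in \cite{B}. We prove the version we need, as an embedding onto a corner.
Averaging is the standard way to show that real cohomology vanishes for proper
groupoids, see for instance \cite{Crainic}. Correcting an action by phases
$e^{ib}$ is the idea of magnetic translations, which Mathai \cite{Mathai} uses to
define a twisted assembly map for torsion-free discrete groups. Our contribution
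is to apply this correction to arbitrary Kasparov cycles, for all parameters at
once.

Section \ref{Sec:Prelim} fixes notation and lists the standard facts about
$\KK^G$ that we use. Section \ref{Sec:Twists} treats a single twist, Section
\ref{Sec:Homotopies} contains the proof of Theorem \ref{Thm:Intro}, and Section
\ref{Sec:Haar} extends it beyond the \'etale case.

\section{Preliminaries}\label{Sec:Prelim}

Groupoids are second countable, locally compact and Hausdorff. Until Section
\ref{Sec:Haar}, $G$ is \'etale. We write $X$ for its unit space, $d$ and $r$ for
the domain and range maps, $G_u=d^{-1}(u)$, $G^u=r^{-1}(u)$ and $I=[0,1]$. Inner
products are linear in the second variable.

\subsection{Groupoid crossed products}
A \emph{$G$-algebra} $(A,\alpha)$ is a separable $C_0(X)$-algebra with a
$C_0(G)$-linear isomorphism $\alpha:d^*A\to r^*A$ whose fibres satisfy
$\alpha_g\alpha_h=\alpha_{gh}$. Represent each fibre $A_u$ faithfully on a
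Hilbert space $\mathcal H_u$. The convolution $*$-algebra $\Gamma_c(G,r^*A)$ of
compactly supported sections acts on $\ell^2(G^u,\mathcal H_u)$ by
\begin{equation}\label{Eq:Regular}
(\Lambda_u(F)\eta)(g)=\sum_{h\in G^u}\alpha_g\big(F(g^{-1}h)\big)\eta(h).
\end{equation}
Its completion in the norm $\sup_u\norm{\Lambda_u(F)}$, which does not depend on
the chosen representations, is the reduced crossed product $A\rtimes_rG$.

\subsection{Kasparov cycles and the assembly map}
Let $Z$ be a second countable locally compact Hausdorff $G$-space, with fibres
$Z_u$ over $X$. Put $G*Z=\{(g,y):y\in Z_{r(g)}\}$, so that
$r^*C_0(Z)=C_0(G*Z)$, and write $(g\cdot f)(y)=f(g^{-1}y)$. Following Le Gall
\cite{LeGall}, a \emph{cycle} over $Z$ for $(A,\alpha)$ is a tuple $(E,\pi,T,V)$
with these properties.
\begin{enumerate}
\item[(K1)] $E$ is a countably generated graded Hilbert $A$-module, $\pi$ is an
even $C_0(X)$-linear representation of $C_0(Z)$ on $E$, and $T\in\mathcal L(E)$
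is odd. The operators $[\pi(f),T]$, $\pi(f)(T^2-1)$ and $\pi(f)(T-T^*)$ are
compact for all $f\in C_0(Z)$.
\item[(K2)] $V:d^*E\to r^*E$ is an even $C_0(G)$-linear isometric bijection whose
fibres satisfy
\begin{gather*}
\langle V_g\xi,V_g\eta\rangle=\alpha_g(\langle\xi,\eta\rangle),\qquad
V_g(\xi a)=(V_g\xi)\alpha_g(a),\\
V_gV_h=V_{gh},\qquad V_g\pi(f)V_g^{-1}=\pi(g\cdot f).
\end{gather*}
\item[(K3)] $(r^*\pi)(f)\big(V(d^*T)V^{-1}-r^*T\big)$ is compact on $r^*E$ for
all $f\in C_0(G*Z)$.
\end{enumerate}
A homotopy is a cycle for $C([0,1],A)$. The homotopy classes form the group
$\KK^G_0(C_0(Z),A)$, and $\KK_1^G$ is obtained by replacing $A$ with
$C_0(\RR)\otimes A$. These groups are homotopy invariant functors of $A$.

As usual, we may and do restrict to cycles and homotopies that are
\emph{essential}, meaning that $\pi(C_0(Z))E$ is dense in $E$ (compare
\cite[\S18.3]{Blackadar}). Indeed, the Kasparov product \cite{LeGall} of the
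identity of $C_0(Z)$ with a cycle represents the same class and is carried by
$\overline{\pi(C_0(Z))E}$. Applied to a homotopy between essential cycles, this
operation changes the operator at each end only by some $S$ with $\pi(f)S$ and
$S\pi(f)$ compact for all $f$, and a linear path undoes the change.

The topological $\K$-theory of $G$ is
\[
\K_*^{\mathrm{top}}(G;A)=\varinjlim_Z\KK_*^G(C_0(Z),A),
\]
where $Z$ runs through the $G$-compact subspaces of the universal proper
$G$-space. The assembly map
$\mu_A:\K_*^{\mathrm{top}}(G;A)\to\K_*(A\rtimes_rG)$ is natural with respect to
equivariant $*$-homomorphisms \cite{TuSurvey}. The \emph{Baum--Connes conjecture
with coefficients} for $G$ says that $\mu_A$ is bijective for every $G$-algebra
$A$.

\section{Twists over \'etale groupoids}\label{Sec:Twists}

\begin{defi}
A \emph{twist} over $G$ is a central extension
$X\times\TT\to\Sigma\to G$ of locally compact Hausdorff groupoids, in which the
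second map $\sigma\mapsto\dot\sigma$ is a continuous open surjection and the
first is a homeomorphism onto the preimage of $X$.
\end{defi}

Let $C_c(G;\Sigma)$ consist of the $f\in C_c(\Sigma)$ with $f(z\sigma)=zf(\sigma)$
for $z\in\TT$. Given $\sigma_0\in\Sigma$, Tietze's theorem and averaging over
$\TT$ produce such an $f$ with $f(\sigma_0)=1$. Near $\dot\sigma_0$, the map
$\dot\sigma\mapsto\frac{|f(\sigma)|}{f(\sigma)}\sigma$ is then a continuous
section. Thus $\Sigma\to G$ is a locally trivial principal $\TT$-bundle.

Let $H$ be the Hilbert $C_0(X)$-module obtained by completing $C_c(G;\Sigma)$ for
\[
\langle\xi,\eta\rangle(u)=\sum_{\dot\sigma\in G_u}\overline{\xi(\sigma)}\eta(\sigma).
\]
Its fibre $H_u$ consists of the square summable $\TT$-equivariant functions on
$\Sigma_u$. Note that $H$ depends only on the circle bundle $\Sigma\to G$ and not
on the product of $\Sigma$. The space $C_c(G;\Sigma)$ is a $*$-algebra with
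\[
(f_1*f_2)(\sigma)=\sum_{\dot\tau\in G^{r(\sigma)}}f_1(\tau)f_2(\tau^{-1}\sigma),
\qquad f^*(\sigma)=\overline{f(\sigma^{-1})}.
\]
It acts on $H_u$ by $\lambda_u(f)\xi=f*\xi$, and $C_r^*(G;\Sigma)$ is its
completion in the norm $\sup_u\norm{\lambda_u(f)}$.

Right translation defines unitaries
\[
\rho_\sigma:H_{d(\sigma)}\to H_{r(\sigma)},\qquad(\rho_\sigma\xi)(\tau)=\xi(\tau\sigma),
\]
with $\rho_\sigma\rho_\tau=\rho_{\sigma\tau}$ and $\rho_{z\sigma}=z\rho_\sigma$.
They are induced by the homeomorphism $(\tau,\sigma)\mapsto(\tau\sigma,\sigma)$,
so together they form a unitary between the two pullbacks of $H$ to $\Sigma$.
Since $\Sigma\to G$ has local sections, $\alpha_{\dot\sigma}=\Ad\rho_\sigma$
makes the algebra $\mathcal K(H)$ of compact operators a $G$-algebra.

Let $e_u\in H_u$ be the function with $e_u(zu)=z$ that vanishes off $\TT u$. As
$X$ is clopen in $G$, the map $u\mapsto e_u$ is a continuous field of unit
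vectors. Put $e_\sigma=\rho_\sigma e_{d(\sigma)}$, so that $e_{z\sigma}=ze_\sigma$
and $\rho_\sigma e_\tau=e_{\sigma\tau}$. We write $\kb\xi\eta$ for the operator
$\zeta\mapsto\xi\langle\eta,\zeta\rangle$.

\begin{prop}\label{Prop:Corner}
The formula
\begin{equation}\label{Eq:Iota}
\iota(f)(\dot\sigma)=f(\sigma)\,\kb{e_{r(\sigma)}}{e_\sigma},\qquad f\in C_c(G;\Sigma),
\end{equation}
defines an isomorphism $\iota$ of $C_r^*(G;\Sigma)$ onto a full corner of
$\mathcal K(H)\rtimes_rG$. In particular, $\iota$ induces an isomorphism in
$\K$-theory.
\end{prop}

\begin{proof}
The right hand side of \eqref{Eq:Iota} is continuous in $\sigma$ and unchanged by
$\sigma\mapsto z\sigma$, so it defines a compactly supported section over $G$. For
$\sigma,\tau\in\Sigma^u$ we have
\[
\alpha_{\dot\sigma}\big(\iota(f)(\dot\sigma^{-1}\dot\tau)\big)
=f(\sigma^{-1}\tau)\,\kb{e_\sigma}{e_\tau}.
\]
Define an isometry $W:H_u\to\ell^2(G^u,H_u)$ by
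$(W\xi)(\dot\sigma)=\xi(\sigma^{-1})e_\sigma$. Its adjoint is given by
$(W^*\eta)(\tau^{-1})=\langle e_\tau,\eta(\dot\tau)\rangle$. By \eqref{Eq:Regular},
\[
(\Lambda_u(\iota(f))\eta)(\dot\sigma)
=\sum_{\dot\tau\in G^u}f(\sigma^{-1}\tau)\,(W^*\eta)(\tau^{-1})\,e_\sigma
=(f*W^*\eta)(\sigma^{-1})\,e_\sigma .
\]
Thus $\Lambda_u(\iota(f))=W\lambda_u(f)W^*$ for all $u$, and $\iota$ is an
isometric $*$-homomorphism.

The projection $p=\kb ee$ is a multiplier of $\mathcal K(H)$. It is full because
$\kb\xi e\,p\,\kb e\eta=\kb\xi\eta$. Since $\mathcal K(H)$ acts non-degenerately
on the crossed product, $p$ is also a full projection in
$M(\mathcal K(H)\rtimes_rG)$. For a compactly supported section $F$ we have
\[
(pFp)(\dot\sigma)=\kb{e_{r(\sigma)}}{e_{r(\sigma)}}\,F(\dot\sigma)\,\kb{e_\sigma}{e_\sigma}.
\]
Hence $p\iota(f)p=\iota(f)$ for all $f$, and $pFp=\iota(f)$ for
$f(\sigma)=\langle e_{r(\sigma)},F(\dot\sigma)e_\sigma\rangle$. So the image of
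$\iota$ is the corner defined by $p$. Finally, the inclusion of a full corner in
a separable $\mathrm C^*$-algebra induces an isomorphism in $\K$-theory
\cite{Brown}, \cite[Proposition~1.2]{Paschke}.
\end{proof}

\section{Homotopies of twists}\label{Sec:Homotopies}

Regard $I$ as a groupoid consisting of units. A \emph{homotopy of twists} for $G$
is a twist $\Sigma$ over $G\times I$. Its part $\Sigma_t$ over $G\times\{t\}$ is a
twist over $G$, and restriction of functions extends to a $*$-homomorphism
$q_t:C_r^*(G\times I;\Sigma)\to C_r^*(G;\Sigma_t)$.

\begin{satz}\label{Thm:Main}
If $G$ satisfies the Baum--Connes conjecture with coefficients, then $q_t$
induces an isomorphism in $\K$-theory for every homotopy of twists $\Sigma$ and
every $t\in I$.
\end{satz}

Fix $\Sigma$ and $t$. We first compare $\Sigma$ with the constant homotopy
$\Sigma_t\times I$.

\begin{lemma}\label{Lem:Log}
As a circle bundle over $G\times I$, the twist $\Sigma$ can be identified with
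$\Sigma_t\times I$ by a map that is the identity over $t$. Its product then reads
\begin{equation}\label{Eq:Product}
(\sigma,s)(\tau,s)=\big(e^{ic_s(\dot\sigma,\dot\tau)}\sigma\tau,\,s\big),
\end{equation}
where $c:G^{(2)}\times I\to\RR$ is continuous, $c_t=0$, and
\begin{equation}\label{Eq:Cocycle}
c(g,h)+c(gh,l)=c(g,hl)+c(h,l).
\end{equation}
Here and below, $c(g,h)$ denotes the function $s\mapsto c_s(g,h)$ on $I$.
\end{lemma}

\begin{proof}
The first statement is the homotopy invariance of principal bundles: if $Y$ is
paracompact, a locally trivial principal bundle over $Y\times I$ is isomorphic to
the product of $I$ with its restriction to $Y\times\{t\}$
\cite[Chapter~4, \S9]{Husemoller}. Composing with a bundle automorphism that is
constant along $I$, we arrange that the isomorphism is the identity over $t$.

The products of $\Sigma$ and of $\Sigma_t\times I$ both lift the product of
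$G\times I$ and are $\TT$-equivariant in each variable. So they differ by a
continuous function $G^{(2)}\times I\to\TT$, which equals $1$ at $s=t$. By
homotopy lifting for $\RR\to\TT$, this function is $e^{ic}$ with $c$ continuous
and $c_t=0$. By associativity, the two sides of \eqref{Eq:Cocycle} differ by a
continuous function $I\to2\pi\ZZ$. It vanishes at $t$, hence everywhere.
\end{proof}

Let $H$ and $\rho$ be associated with $\Sigma_t$, and let $(B,\beta)$ be the
resulting $G$-algebra, so that $B=\mathcal K(H)$. By Lemma \ref{Lem:Log}, the
Hilbert module associated with $\Sigma$ is $C(I,H)$, and its algebra of compact
operators is
\[
A=C(I,B).
\]
This algebra carries two $C(I)$-linear actions of $G$. One is the pointwise
action, which we again call $\beta$. The other is the action $\alpha$ of
$G\times I$ defined by $\Sigma$, read as an action of $G$.

Let $w_g(s)$ be the operator on $H_{r(g)}$ that multiplies by
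$\tau\mapsto e^{ic_s(\dot\tau,g)}$. Since $c$ is continuous, these operators form
a unitary on $r^*C(I,H)$, that is, a unitary $w\in M(r^*A)$. We claim that
\begin{equation}\label{Eq:w}
\alpha_g=\Ad w_g\circ\beta_g,\qquad
w_g\,\beta_g(w_h)=e^{ic(g,h)}w_{gh},\qquad w_g(t)=1.
\end{equation}
By \eqref{Eq:Product}, right translation by $(\sigma,s)\in\Sigma$ is
$w_{\dot\sigma}(s)\rho_\sigma$, which gives the first identity. Next,
$w_g\beta_g(w_h)$ multiplies by the exponential of $i$ times
\[
c(\dot\tau,g)+c(\dot\tau g,h)=c(g,h)+c(\dot\tau,gh),
\]
which gives the second. The third holds because $c_t=0$. In particular,
evaluation $\ev_t:A\to B$ is equivariant for both actions on $A$.

Properness is used only in the following lemma.

\begin{lemma}\label{Lem:Primitive}
Let $Z$ be a proper $G$-compact $G$-space. There is a continuous function
$b:(G*Z)\times I\to\RR$, vanishing at $s=t$, whose restrictions
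$b(g)\in C(Z_{r(g)}\times I,\RR)$ satisfy
\begin{equation}\label{Eq:Primitive}
b(g)+g\cdot b(h)-b(gh)=c(g,h).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\chi\geq0$ in $C_c(Z)$ that is positive somewhere on each orbit. For $y$
in a compact set, properness confines the $k\in G$ with $\chi(k^{-1}y)\neq0$ to a
compact set. So $y\mapsto\sum_{k\in G^u}\chi(k^{-1}y)$, where $y\in Z_u$, is
continuous. It is also positive and invariant, and after dividing $\chi$ by it we
may assume that it equals $1$. Put
\[
b(g)(y,s)=\sum_{k\in G^{r(g)}}\chi(k^{-1}y)\,c_s(g,g^{-1}k).
\]
This is continuous for the same reason, and it vanishes at $s=t$. Writing
$k=ghl$, the left hand side of \eqref{Eq:Primitive} at $y$ is
\[
\sum_{k\in G^{r(g)}}\chi(k^{-1}y)\,\big(c(g,hl)+c(h,l)-c(gh,l)\big),
\]
which equals $c(g,h)$ by \eqref{Eq:Cocycle}.
\end{proof}

The next proposition takes the place of the Going-Down principle.

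\begin{prop}\label{Prop:Cycles}
For every proper $G$-compact $G$-space $Z$, the map
\[
(\ev_t)_*:\KK_*^G\big(C_0(Z),(A,\alpha)\big)\longrightarrow\KK_*^G\big(C_0(Z),(B,\beta)\big)
\]
is an isomorphism.
\end{prop}

\begin{proof}
Let $(E,\pi,T,V)$ be an essential cycle for $(A,\beta)$. The central multipliers
$C(I)$ of $A$ act on $E$ by operators that commute with $\mathcal L(E)$ and with
$V$. So $\pi$ extends to an equivariant non-degenerate representation of
$C_0(Z\times I)$, again called $\pi$. Write $\tilde\pi=r^*\pi$ and
$\tilde T=r^*T$. Then
\begin{equation}\label{Eq:Commutator}
[\tilde\pi(f),\tilde T]\in\mathcal K(r^*E)\quad\text{for all }f\in C_0((G*Z)\times I),
\end{equation}
because (K1) gives this for products of functions in $C_0(G)$, $C_0(Z)$ and
$C(I)$, and these span a dense subspace.

Extend $\tilde\pi$ to bounded continuous functions, let $U=\tilde\pi(e^{ib})$ with
$b$ from Lemma \ref{Lem:Primitive}, and define
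\begin{equation}\label{Eq:NewAction}
V'\xi=U\,(V\xi)\,w^*,\qquad\xi\in d^*E.
\end{equation}
We check that $(E,\pi,T,V')$ is a cycle for $(A,\alpha)$. Condition (K1) does not
involve the action.

Consider (K2). Like $V$, the map $V'$ is an even $C_0(G)$-linear isometric
bijection. The first identity in \eqref{Eq:w} gives
\begin{gather*}
\langle V'_g\xi,V'_g\eta\rangle=w_g\,\beta_g(\langle\xi,\eta\rangle)\,w_g^*
=\alpha_g(\langle\xi,\eta\rangle),\\
V'_g(\xi a)=U_g(V_g\xi)\,\beta_g(a)\,w_g^*=(V'_g\xi)\,\alpha_g(a).
\end{gather*}
The second identity in \eqref{Eq:w} and equation \eqref{Eq:Primitive} give
\begin{align*}
V'_gV'_h\xi&=\pi\big(e^{i(b(g)+g\cdot b(h))}\big)\,(V_{gh}\xi)\,\beta_g(w_h)^*w_g^*\\
&=\pi\big(e^{i(b(g)+g\cdot b(h)-c(g,h))}\big)\,(V_{gh}\xi)\,w_{gh}^*=V'_{gh}\xi .
\end{align*}
Right multiplication by $w^*$ commutes with all adjointable operators, so
\[
V'S\,V'^{-1}=U\,(VSV^{-1})\,U^*\qquad\text{for }S\in\mathcal L(d^*E).
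\]
As $U$ commutes with the image of $\tilde\pi$, it follows that $\pi$ is
equivariant for $V'$.

For (K3), let $f\in C_0(G*Z)$. The last formula shows that
\begin{multline*}
\tilde\pi(f)\big(V'(d^*T)V'^{-1}-\tilde T\big)\\
=U\,\tilde\pi(f)\big(V(d^*T)V^{-1}-\tilde T\big)U^*+\tilde\pi(f)[U,\tilde T]\,U^*.
\end{multline*}
The first summand is compact by (K3) for $V$. The second is compact by
\eqref{Eq:Commutator}, since
\[
\tilde\pi(f)[U,\tilde T]=[\tilde\pi(fe^{ib}),\tilde T]-[\tilde\pi(f),\tilde T]\,U .
\]

Thus \eqref{Eq:NewAction} turns cycles for $(A,\beta)$ into cycles for
$(A,\alpha)$. The identities \eqref{Eq:w} and \eqref{Eq:Primitive} remain true if
$(\alpha,\beta,w,c,b)$ is replaced by $(\beta,\alpha,w^*,-c,-b)$, and the
construction for these data is inverse to \eqref{Eq:NewAction}. Both
constructions respect unitary equivalence. They apply equally to $C([0,1],A)$,
with $w$ and $b$ constant in the new variable, and so they respect homotopies. We
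obtain a bijection
\[
\Theta:\KK_0^G\big(C_0(Z),(A,\beta)\big)\longrightarrow\KK_0^G\big(C_0(Z),(A,\alpha)\big).
\]
At $s=t$ we have $w=1$ and $b=0$, so $V$ and $V'$ induce the same action on
$E\otimes_{\ev_t}B$. In other words, $(\ev_t)_*\circ\Theta$ is the map induced by
$\ev_t:(A,\beta)\to(B,\beta)$. The latter is an equivariant homotopy equivalence,
because $\beta$ acts pointwise on $A=C(I,B)$. Hence $(\ev_t)_*\circ\Theta$ is
bijective, and so is $(\ev_t)_*$.

For $\KK_1^G$, run the same argument with $C_0(\RR)\otimes B$ and $1\otimes w$ in
place of $B$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Equip $A$ with the action $\alpha$. Passing to the limit over $Z$ in Proposition
\ref{Prop:Cycles} shows that $\ev_t$ induces an isomorphism
$\K_*^{\mathrm{top}}(G;A)\to\K_*^{\mathrm{top}}(G;B)$. The assembly maps are
natural and bijective, so $\ev_t\rtimes_rG$ induces an isomorphism in $\K$-theory.

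The crossed products $A\rtimes_r(G\times I)$ and $A\rtimes_rG$ are completions of
the same $*$-algebra, and their norms agree. Indeed, if we represent
$A_u=C(I,\mathcal K(H_u))$ on $\bigoplus_{s\in I}H_u$, then
$\Lambda_u=\bigoplus_{s\in I}\Lambda_{(u,s)}$. Proposition \ref{Prop:Corner},
applied to $\Sigma$ and to $\Sigma_t$, therefore provides the horizontal maps in
the square
\[
\begin{CD}
C_r^*(G\times I;\Sigma) @>{\iota}>> A\rtimes_rG\\
@V{q_t}VV @VV{\ev_t\rtimes_rG}V\\
C_r^*(G;\Sigma_t) @>{\iota}>> B\rtimes_rG.
\end{CD}
\]
The square commutes by \eqref{Eq:Iota}. Three of its arrows induce isomorphisms
in $\K$-theory, and hence so does $q_t$.
\end{proof}

\section{Groupoids with a Haar system}\label{Sec:Haar}

The definitions above make sense for any groupoid with a Haar system $(\nu^u)$,
once sums over $G^u$ and $G_u$ are read as integrals against $\nu^u$ and its image
under inversion. We give $G\times I$ the Haar system $(\nu^u\times\delta_s)$.

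\begin{satz}\label{Thm:Haar}
Theorem \ref{Thm:Main} holds for every second countable locally compact Hausdorff
groupoid $G$ with a Haar system.
\end{satz}

\begin{proof}
Of the sums over fibres we used only their continuity, their left invariance and
their positivity on non-zero non-negative continuous functions. These are the
axioms of a Haar system. The only other use of the \'etale hypothesis was to
define $e$, and Proposition \ref{Prop:Corner} requires only that $e$ be a
continuous field of unit vectors in $H$.

To construct such a field, take a locally finite partition of unity
$(\varphi_n)$ in $C_c(X)$. By Tietze's theorem and averaging over $\TT$, there are
$\xi_n\in C_c(G;\Sigma)$ that equal $1$ on
$\operatorname{supp}\varphi_n\subseteq X\subseteq\Sigma$. The locally finite sum
$\xi=\sum_n\xi_n\cdot(\varphi_n\circ d)$ is a continuous field of vectors
$\xi_u\in H_u$. Each $\xi_u$ is a continuous function with $\xi_u(u)=1$, so it is
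a non-zero vector, and we put $e_u=\xi_u/\norm{\xi_u}$.

For a homotopy of twists, choose $e$ for $\Sigma$ and use its restriction for
$\Sigma_t$, so that the square in the proof of Theorem \ref{Thm:Main} commutes.
All other steps are unchanged.
\end{proof}

\begin{kor}
Let $G$ be an amenable groupoid as in Theorem \ref{Thm:Haar}, and let
$c:G^{(2)}\to\RR$ be a continuous normalised $2$-cocycle. Then
$\K_*(C_r^*(G,e^{ic}))\cong\K_*(C_r^*(G))$.
\end{kor}

\begin{proof}
By Tu's theorem \cite{TuAmenable}, $G$ satisfies the Baum--Connes conjecture with
coefficients. Apply Theorem \ref{Thm:Haar} at $t=0$ and $t=1$ to the homotopy of
twists defined by the cocycles $e^{isc}$, $s\in I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blackadar} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd
ed., Cambridge University Press, 1998.

\bibitem{BGD} C.~B\"onicke, A Going-Down principle for ample groupoids and the
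Baum--Connes conjecture, \emph{Adv. Math.} 372 (2020), 107314.

\bibitem{B} C.~B\"onicke, K-theory and homotopies of twists on ample groupoids,
\emph{J. Noncommut. Geom.} 15 (2021), 195--222.

\bibitem{BP} C.~B\"onicke and V.~Proietti, Categorical approach to the
Baum--Connes conjecture for \'etale groupoids, \emph{J. Inst. Math. Jussieu} 23
(2024); arXiv:2202.08067.

\bibitem{Brown} L.~G.~Brown, Stable isomorphism of hereditary subalgebras of
$C^*$-algebras, \emph{Pacific J. Math.} 71 (1977), 335--348.

\bibitem{CEO} J.~Chabert, S.~Echterhoff and H.~Oyono-Oyono, Going-down functors,
the K\"unneth formula, and the Baum--Connes conjecture, \emph{Geom. Funct. Anal.}
14 (2004), 491--528.

\bibitem{Crainic} M.~Crainic, Differentiable and algebroid cohomology, van Est
isomorphisms, and characteristic classes, \emph{Comment. Math. Helv.} 78 (2003),
681--721.

\bibitem{ELPW} S.~Echterhoff, W.~L\"uck, N.~C.~Phillips and S.~Walters, The
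structure of crossed products of irrational rotation algebras by finite subgroups
of $\mathrm{SL}_2(\ZZ)$, \emph{J. Reine Angew. Math.} 639 (2010), 173--221.

\bibitem{EW} E.~van Erp and D.~P.~Williams, Groupoid crossed products of
continuous-trace $C^*$-algebras, \emph{J. Operator Theory} 72 (2014), 557--576.

\bibitem{G1} E.~Gillaspy, $K$-theory and homotopies of 2-cocycles on
transformation groups, \emph{J. Operator Theory} 73 (2015), 465--490.

\bibitem{G2} E.~Gillaspy, $K$-theory and homotopies of 2-cocycles on higher-rank
graphs, \emph{Pacific J. Math.} 278 (2015), 407--426.

\bibitem{G3} E.~Gillaspy, $K$-theory and homotopies of 2-cocycles on group
bundles, \emph{Rocky Mountain J. Math.} 46 (2016), 1207--1229.

\bibitem{Husemoller} D.~Husemoller, \emph{Fibre bundles}, 3rd ed., Graduate Texts
in Mathematics 20, Springer, 1994.

\bibitem{LeGall} P.-Y.~Le Gall, Th\'eorie de Kasparov \'equivariante et
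groupo\"ides. I, \emph{$K$-Theory} 16 (1999), 361--390.

\bibitem{Mao} K.~Mao, A going-down principle for \'etale groupoids and the
Baum--Connes conjecture, arXiv:2602.19787.

\bibitem{Mathai} V.~Mathai, On positivity of the Kadison constant and
noncommutative Bloch theory, arXiv:math/0010309.

\bibitem{PR} J.~A.~Packer and I.~Raeburn, Twisted crossed products of
$C^*$-algebras, \emph{Math. Proc. Cambridge Philos. Soc.} 106 (1989), 293--311.

\bibitem{Paschke} W.~L.~Paschke, $K$-theory for actions of the circle group on
$C^*$-algebras, \emph{J. Operator Theory} 6 (1981), 125--133.

\bibitem{Renault} J.~Renault, Cartan subalgebras in $C^*$-algebras, \emph{Irish
Math. Soc. Bull.} 61 (2008), 29--63.

\bibitem{TuAmenable} J.-L.~Tu, La conjecture de Baum--Connes pour les feuilletages
moyennables, \emph{$K$-Theory} 17 (1999), 215--264.

\bibitem{TuSurvey} J.-L.~Tu, The Baum--Connes conjecture for groupoids, in
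\emph{$C^*$-algebras (M\"unster, 1999)}, Springer, 2000, 227--242.

\end{thebibliography}

\end{document}
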